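\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title[The DNLS invariant measure at a fixed mass]{A short construction of the
invariant measure for the derivative NLS at a fixed mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Brereton's theorem that the Gibbs
measure of the derivative nonlinear Schr\"odinger equation on $\T$, conditioned
on any sufficiently small value of the mass, is invariant. We impose the mass
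constraint by solving for the zero Fourier mode, and we bound the density by
writing the quartic part of the energy in terms of conditionally Gaussian
integrals. The solutions are limits of a lattice equation that preserves its own
fixed mass Gibbs measure exactly.
\end{abstract}

\maketitle

\section{Introduction}

We study the derivative nonlinear Schr\"odinger equation (DNLS) on
$\T=\R/2\pi\Z$,
\begin{equation}\label{dnls}
iu_t+u_{xx}=i\partial_x(|u|^2u),\qquad u(0)=u_0 .
\end{equation}
Integrals over $\T$ are normalized so that $\int_\T1=1$. Smooth solutions
conserve the mass $M(u)=\int_\T|u|^2$ and the energy
\[
E(u)=\int_\T|u_x|^2-f(u)+\frac12\int_\T|u|^6,\qquad
f(u)=\frac32\int_\T|u|^2\im(\bar uu_x).
\]

Gibbs measures for Schr\"odinger equations go back to Lebowitz, Rose and Speer
\cite{LRS}, Bourgain \cite{Bo} and McKean \cite{McK}. For DNLS, Thomann and
Tzvetkov \cite{TT} introduced the Gibbs measure with a small mass cutoff. Nahmod,
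Oh, Rey-Bellet and Staffilani \cite{NORS} proved invariance for a gauged
equation, and Nahmod, Rey-Bellet, Sheffield and Staffilani \cite{NRSS} related
the gauged and ungauged measures. Burq, Thomann and Tzvetkov \cite{BTT}
constructed global solutions of \eqref{dnls} with this distribution by
compactness.

Since the mass is conserved, one expects an invariant measure on each of its
level sets. Abstract disintegration gives information only at almost every
level. Oh and Quastel \cite{OQ} treated every value of the mass and momentum for
the NLS equation (with small mass in the critical case); see also
\cite{DR,CCM}. Brereton \cite{Br} treated every small mass for DNLS. He corrects
an estimate of \cite{TT}, decomposes the conditioned Gaussian measure into
infinitely many pieces obtained by scaling Fourier coefficients, and controls
each piece by Wiener chaos, dyadic and covariance estimates. The dynamics are
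then taken from \cite{BTT}. Here we prove his main theorem using only textbook
probability. No result of the papers just mentioned is needed.

\subsection{The measures $\mu$, $\mu_m$ and $\rho_m$}
Let $g_n$, $n\in\Z$, be independent standard complex Gaussians, with
$\EE|g_n|^2=1$. Let $\mu$ be the law on $C(\T)$ of
$\sum_n(1+n^2)^{-1/2}g_ne^{inx}$, and let $\mu_m^\epsilon$ be $\mu$ conditioned
on $|M(u)-m|<\epsilon$. Write $H^{1/2-}=\bigcap_{\sigma<1/2}H^\sigma(\T)$, and
let $P_{\le N}$ be the projection onto frequencies $|n|\le N$. A \emph{global
solution} is a continuous function $u$ on $\R\times\T$ such that
\begin{equation}\label{weak}
\int_\T(u(t)-u(0))\psi=\int_0^t\!\int_\T\big(iu\psi_{xx}-|u|^2u\,\psi_x\big)\,dx\,d\tau
\qquad(t\in\R,\ \psi\in C^2(\T)).
\end{equation}

\begin{theorem}\label{main}
There is $m'>0$ such that the following holds for every $m\in(0,m')$.
\begin{enumerate}
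\item As $\epsilon\to0$, $\mu_m^\epsilon$ converges weakly to a probability
measure $\mu_m$ carried by $H^{1/2-}\cap\{M=m\}$. The functions $f(P_{\le N}u)$
converge in $\mu_m$-measure to a limit $f(u)$, and $e^{f}\in L^2(\mu_m)$. Hence,
for a suitable $\beta_m\in(0,\infty)$,
\[
d\rho_m=\beta_m\,e^{f(u)-\frac12\int_\T|u|^6}\,d\mu_m
\]
is a probability measure.
\item There is a Borel set $\Sigma\subset H^{1/2-}\cap\{M=m\}$ with
$\rho_m(\Sigma)=1$ such that every $u_0\in\Sigma$ is the initial value of a
global solution $u\in C(\R;H^{1/2-})$ of \eqref{dnls}, with $M(u(t))=m$ for all
$t$.
\item The measure $\rho_m$ is invariant: there is a random solution $u$ as in
{\rm(2)} such that $u(t)$ has distribution $\rho_m$ for every $t\in\R$.
\end{enumerate}
\end{theorem}

The measures in (1) are those of \cite{Br}. As in \cite{BTT} and \cite{Br}, the
solutions come from compactness and uniqueness is not asserted. Invariance
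therefore refers to the law of the random solution. Conditionally on
$u(0)=u_0\in\Sigma$, this law is carried by the solutions starting from $u_0$.

Section 2 outlines the proof. Section 3 contains the estimates on $f$, Section 4
constructs the measures, and Section 5 constructs the solutions.

\subsection{Notation}
For $N\ge3$ put $h=2\pi/N$ and $x_j=jh$, $j\in\Z/N\Z$. Let $V_N$ be the space of
continuous functions $z:\T\to\C$ that are affine on each cell $[x_j,x_{j+1}]$.
We identify it with $\C^N$ through $z_j=z(x_j)$, and set
\[
M_N(z)=\frac1N\sum_j|z_j|^2,\qquad
E_N(z)=\int_\T|z_x|^2-f(z)+\frac1{2N}\sum_j|z_j|^6 .
\]
On $V_N$ we have $\int_\T z=\frac1N\sum_jz_j$ and, by convexity, $M\le M_N$. We
write $\|\cdot\|_p$ for the $L^p(\T)$ norm and $C^\alpha$ for the H\"older space
on $\T$. Constants $C$ never depend on $N$.

\section{An outline of the argument}

The proof has three ingredients.

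First, write $u=v+c$, where $v$ has mean zero and $c\in\C$. Then
$M(u)=M(v)+|c|^2$, and area measure in $c$ is uniform in $|c|^2$. Fixing the
mass therefore amounts to requiring $M(v)<m$ and solving for $|c|$, with no
singular Jacobian. This is Archimedes' theorem on the projection of a sphere.
The Brownian description of the ensemble is in the spirit of \cite{McK}, and the
zero mode is also used in \cite{OQ,Br} to prove that the mass has a positive
density.

Second, for real $\xi,\eta\in H^1(\T)$, integration by parts gives
$\int\xi^2\xi_x\eta=-\frac13\int\xi^3\eta_x$, and likewise with $\xi,\eta$
exchanged. Hence
\[
f(\xi+i\eta)=\frac32\int_\T(\xi^2+\eta^2)(\xi\eta_x-\eta\xi_x)
=2\int_\T(\xi^3\eta_x-\eta^3\xi_x),
\]
and for $c\in\C$,
\begin{equation}\label{split}
f(\xi+i\eta+c)=2\sum_{k=1}^3\binom3k\Big((\re c)^{3-k}\int_\T\xi^k\eta_x
-(\im c)^{3-k}\int_\T\eta^k\xi_x\Big).
\end{equation}
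For independent Gaussian $\xi$ and $\eta$, each integral is Gaussian once one of
the two is fixed. This device is classical for L\'evy's stochastic area. It
reduces the integrability of $e^f$ to a version of the small mass bound for the
quintic NLS in \cite{LRS,Bo}, which we prove directly.

Third, DNLS can be written as
\[
u_t=-i\frac{\delta E}{\delta\bar u}+iJu,\qquad
J=-2\im(\bar uu_x)+\tfrac32|u|^4 ,
\]
and the first term changes $|u|^2$ at the rate $J_x$. This is a local version of
the Hamiltonian formulation in \cite[Appendix]{TT}, and it serves only as
motivation. Copying it on $V_N$ gives an equation that conserves $M_N$, $E_N$
and volume. We can then work at the mass $m$ from the start and pass to the
limit by the compactness method of \cite{BTT}. Other structure-preserving
discretizations of DNLS appear in \cite{Ts,WLL}.

\section{Probabilistic bounds on the quartic term}

\subsection{Bounds on the Brownian loop}
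Let
\[
B(x)=a(x)+ib(x)=\sum_{n\ne0}\frac{g_n}{|n|}e^{inx}.
\]
The real processes $a$ and $b$ are independent, identically distributed and
stationary, and $\EE(a(x)-a(0))^2=\frac12x(2\pi-x)$ on $[0,2\pi]$. So
$a(x)-a(0)$ is a Brownian bridge. It has the law of $W(x)-\frac{x}{2\pi}W(2\pi)$,
where $W$ is a Brownian motion with $\EE W(x)^2=\pi x$. In particular
$\|B\|_{C^\alpha}$ has moments of all orders for every $\alpha<\frac12$.

Let $B_N=a_N+ib_N\in V_N$ be the interpolant of $B$ at the nodes $x_j$, minus
the mean of that interpolant. Then $B_N\to B$ uniformly almost surely, and
$\|B_N\|_{C^\alpha}\le C\|B\|_{C^\alpha}$. The increments of $B_N$ between nodes
are those of the bridge. Thus, on the mean zero subspace of $V_N$, $B_N$ has a
density proportional to
\begin{equation}\label{density}
\exp\Big(-\frac1{2\pi h}\sum_j|z_{j+1}-z_j|^2\Big)=\exp\Big(-\int_\T|z_x|^2\Big).
\end{equation}

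\begin{lemma}\label{tail}
There is an absolute constant $\kappa>0$ such that, for $0<m\le1$,
\[
\sup_N\EE\Big[1_{\{M_N(a_N)\le m\}}\exp\big(\kappa\|a_N\|_\infty^4/m\big)\Big]<\infty .
\]
\end{lemma}

\begin{proof}
Let $\lambda\ge4$ and $\delta=10\pi m/\lambda^2\le\pi$. Suppose that
$M_N(a_N)\le m$ and $|a_N(x_j)|>\lambda$ for some $j$. Then $\lambda^2<Nm$, so
$K=\lceil4Nm/\lambda^2\rceil$ satisfies $K\le5Nm/\lambda^2\le N$ and
$Kh\le\delta$. At one of the $K$ nodes following $x_j$ we have
$|a_N|\le\lambda/2$, since otherwise $M_N(a_N)>K\lambda^2/(4N)\ge m$. Therefore
$a$ oscillates by more than $\lambda/2$ on one of the arcs
$[l\delta,(l+2)\delta]$, where $l$ is an integer and $0\le l<2\pi/\delta$. By
stationarity and the reflection principle,
\begin{align*}
\PP\big(M_N(a_N)\le m,\ \|a_N\|_\infty>\lambda\big)
&\le\frac C\delta\,\PP\Big(\max_{[0,2\delta]}|W|+\frac\delta\pi|W(2\pi)|>\frac\lambda4\Big)\\
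&\le\frac C\delta\,e^{-\kappa_0\lambda^2/\delta}\le Ce^{-2\kappa\lambda^4/m},
\end{align*}
with absolute constants $\kappa_0,\kappa>0$. Integrating in $\lambda$ proves the
lemma.
\end{proof}

\subsection{The Wiener integral bound}
For real $\varphi\in L^2(\T)$, the Wiener integral $\int_\T\varphi\,db$ is a
centered Gaussian with variance
\begin{equation}\label{var}
\tfrac12\big\|\varphi-\textstyle\int_\T\varphi\big\|_2^2\le\tfrac12\|\varphi\|_2^2 .
\end{equation}
If $\varphi$ is a function of $a$, the same is true conditionally on $a$. Let
$\Pi_N$ be the orthogonal projection that averages over each cell. Then
\begin{equation}\label{proj}
\int_\T\varphi\,\partial_xb_N=\int_\T\Pi_N\varphi\,db,\qquad
\int_\T\varphi\,\partial_xP_{\le N}b=\int_\T P_{\le N}\varphi\,db .
\end{equation}
From now on we set $m'=\min(1,\sqrt\kappa/36)$ and fix $m\in(0,m')$.

\begin{proposition}\label{quartic}
\begin{enumerate}
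\item The polynomials $f(B_N+c)$ and $f(P_{\le N}B+c)$ in $(\re c,\im c)$
converge in probability, coefficient by coefficient, to the same random
polynomial $f_B(c)$.
\item We have
$\displaystyle\sup_N\EE\Big[1_{\{M_N(B_N)\le m\}}\sup_{|c|\le1}e^{2|f(B_N+c)|}\Big]<\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Almost surely $a_N\to a$ uniformly, and $P_{\le N}a\to a$ in
$H^{1/3}\subset L^6$. So for $k=1,2,3$, both $\Pi_N(a_N^k)$ and
$P_{\le N}((P_{\le N}a)^k)$ tend to $a^k$ in $L^2(\T)$. Conditioning on $a$ and
using \eqref{var} and \eqref{proj}, we see that both
$\int a_N^k\,\partial_xb_N$ and $\int(P_{\le N}a)^k\,\partial_xP_{\le N}b$ tend
to $\int a^k\,db$ in probability. The same holds with $a$ and $b$ exchanged. Now
apply \eqref{split}.

(2) Let $X$ range over the six integrals in \eqref{split}, with $\xi=a_N$ and
$\eta=b_N$. For $|c|\le1$ we have $|f(B_N+c)|\le36\max|X|$, so it is enough to
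bound $\EE[1_{\{M_N(B_N)\le m\}}e^{72|X|}]$ for each $X$. By symmetry we may take
$X=\int a_N^k\,\partial_xb_N$. Enlarge the event to $\{M_N(a_N)\le m\}$, which
depends only on $a$. On this event, conditionally on $a$, the variable $X$ is a
centered Gaussian with variance at most
\[
\tfrac12\|a_N^k\|_2^2\le\tfrac m2\|a_N\|_\infty^{2k-2}
\le\tfrac m2\big(1+\|a_N\|_\infty^4\big).
\]
Thus $\EE[e^{72|X|}\mid a]\le2\exp\big(36^2m(1+\|a_N\|_\infty^4)\big)$ there.
Since $36^2m\le\kappa/m$, Lemma \ref{tail} applies.
\end{proof}

\section{Construction of the measures $\mu_m$ and $\rho_m$}

\subsection{The measure $\mu_m$}
Let $\theta$ be uniform on $[0,2\pi]$ and independent of $B$. Define
\begin{align*}
A&=\{M(B)<m\},& U&=B+e^{i\theta}\big(m-M(B)\big)_+^{1/2},\\
A_N&=\{M_N(B_N)<m\},& U_N&=B_N+e^{i\theta}\big(m-M_N(B_N)\big)_+^{1/2}.
\end{align*}
Then $M(U)=m$ on $A$, and $M_N(U_N)=m$ on $A_N$.

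The variable $M(B)=\sum_{n\ne0}|g_n|^2/n^2$ has no atoms, being $|g_1|^2$ plus
an independent variable. Also $\PP(A)>0$. Indeed, a sufficiently distant tail of
the series is less than $m/2$ with positive probability, and so, independently,
is the remaining finite sum. By \eqref{density}, $M_N(B_N)$ has no atoms and
$\PP(A_N)>0$ as well.

\begin{lemma}\label{polar}
If $\Psi$ is continuous on $C(\T)$ and bounded on $\{M\le m+1\}$, then
\[
\lim_{\epsilon\to0}\frac1{2\pi\epsilon}\,
\EE\int_\C1_{\{|M(B+c)-m|<\epsilon\}}\Psi(B+c)\,dc=\EE[1_A\Psi(U)] .
\]
The same holds with $V_N,M_N,B_N,A_N,U_N$ in place of $C(\T),M,B,A,U$.
\end{lemma}

\begin{proof}
Use $s=M(B+c)=M(B)+|c|^2$ and $\theta=\arg c$ as coordinates, so that
$dc=\frac12\,ds\,d\theta$. The expression under the limit becomes the average
over $|s-m|<\epsilon$ of
\[
\EE\Big[1_{\{M(B)<s\}}\Psi\big(B+e^{i\theta}(s-M(B))_+^{1/2}\big)\Big].
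\]
This is continuous at $s=m$ by dominated convergence, since $M(B)$ has no atoms.
The lattice case is identical.
\end{proof}

\begin{proposition}\label{mum}
The measures $\mu_m^\epsilon$ converge weakly to the law $\mu_m$ of $U$
conditioned on $A$.
\end{proposition}

\begin{proof}
The $n$th Fourier coefficient of $B$ has density proportional to
$e^{-n^2|\cdot|^2}$. Under $\mu$ the density is proportional to
$e^{-(1+n^2)|\cdot|^2}$, including for $n=0$. By independence of the
coefficients,
\[
\int\varphi\,d\mu=C\,\EE\int_\C\varphi(B+c)\,e^{-M(B+c)}\,dc
\]
for bounded continuous $\varphi$, and hence for bounded Borel $\varphi$. Apply
Lemma \ref{polar} to $\Psi=\varphi e^{-M}$ with $\varphi$ bounded and
continuous, then to $\Psi=e^{-M}$, and divide. The factor $e^{-M(U)}=e^{-m}$
cancels.
\end{proof}

\subsection{The measure $\rho_m$ and its lattice version}
Almost surely $U_N\to U$ uniformly and $1_{A_N}\to1_A$. The constants $U_N-B_N$
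have modulus at most $1$ and tend to $U-B$. By Proposition \ref{quartic}(1),
both $f(P_{\le N}U)$ and $f(U_N)$ tend to $f_B(U-B)$ in probability. So
$f(P_{\le N}u)$ converges in $\mu_m$-measure, and its limit satisfies
$f(U)=f_B(U-B)$ on $A$. Proposition \ref{quartic}(2) and Fatou's lemma give
$e^f\in L^2(\mu_m)$. Since $U\in H^{1/2-}$ almost surely, \emph{this proves
Theorem \ref{main}(1)}.

Now put
\[
D=1_A\,e^{f(U)-\frac12\int_\T|U|^6},\qquad
D_N=1_{A_N}\,e^{f(U_N)-\frac1{2N}\sum_j|U_N(x_j)|^6}.
\]
Then $\int\varphi\,d\rho_m=\EE[D\varphi(U)]/\EE D$. We define a probability
measure $\rho_{m,N}$ on $\{z\in V_N:M_N(z)=m\}$ by
$\int\varphi\,d\rho_{m,N}=\EE[D_N\varphi(U_N)]/\EE D_N$.

\begin{proposition}\label{rho}
\begin{enumerate}
\item As $N\to\infty$, $\rho_{m,N}\to\rho_m$ weakly on $C(\T)$.
\item For $0<\alpha<\frac12$ and $1\le p<\infty$, we have
$\sup_N\int\|z\|_{C^\alpha}^p\,d\rho_{m,N}<\infty$.
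\item For fixed $N$, $\rho_{m,N}$ is the weak limit as $\epsilon\to0$ of the
normalizations of the measures $1_{\{|M_N(z)-m|<\epsilon\}}e^{-E_N(z)}\,dz$ on
$V_N$.
\end{enumerate}
\end{proposition}

\begin{proof}
The variables $D_N$ tend to $D$ in probability, and they are bounded in
$L^2(\PP)$ by Proposition \ref{quartic}(2). So they converge in $L^1(\PP)$.
Since $\EE D>0$ and $U_N\to U$ uniformly, (1) follows. Part (2) follows from the
Cauchy--Schwarz inequality, because $\inf_N\EE D_N>0$ and
$\|U_N\|_{C^\alpha}\le C(1+\|B\|_{C^\alpha})$. Part (3) is \eqref{density}
together with the lattice case of Lemma \ref{polar}, applied to
$\Psi(z)=\varphi(z)\exp\big(f(z)-\frac1{2N}\sum_j|z_j|^6\big)$.
\end{proof}

\section{Proof of invariance}

\subsection{The lattice equation}
For $v,w\in\C$ write $\zeta=\bar vw$ and $S=|v|^2+|w|^2$. On a cell where
$z\in V_N$ goes from $v$ to $w$, the function $\im(\bar zz_x)$ equals
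$h^{-1}\im\zeta$, and $|z|^2$ has average $\frac13(S+\re\zeta)$. Hence
$H:=NE_N=\sum_j\mathcal E(z_j,z_{j+1})$, where
\[
\mathcal E(v,w)=\frac{|w-v|^2}{h^2}-\frac{G(v,w)}h+\frac{|v|^6+|w|^6}4,\qquad
G(v,w)=\tfrac12S\im\zeta+\tfrac14\im(\zeta^2).
\]
Let $R_j=i(z_j\partial_{z_j}-\bar z_j\partial_{\bar z_j})$ be the vector field
that rotates the phase of $z_j$. Define the current
\[
J_j=hR_j\mathcal E(z_j,z_{j+1})=-\frac2h\im(\bar z_jz_{j+1})+Q(z_j,z_{j+1}),
\qquad Q(v,w)=\tfrac12\re(S\zeta+\zeta^2).
\]
The lattice equation is
\begin{equation}\label{ode}
\dot z_j=-i\frac{\partial H}{\partial\bar z_j}+\frac i2(J_{j-1}+J_j)z_j .
\end{equation}

\begin{lemma}\label{inv}
Equation \eqref{ode} has a global flow on $V_N$, and this flow preserves
$\rho_{m,N}$.
\end{lemma}

\begin{proof}
Both $\mathcal E(z_j,z_{j+1})$ and $J_j$ are unchanged when $z_j$ and $z_{j+1}$
are rotated together. Therefore
\[
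R_jH=\frac{J_j-J_{j-1}}h,\qquad(R_j+R_{j+1})J_j=0 .
\]
The first term of \eqref{ode} is a Hamiltonian vector field, so it preserves $H$
and volume. It changes $|z_j|^2$ at the rate $R_jH$, and these rates sum to
zero. The second term is the vector field $Y=\frac12\sum_j(J_{j-1}+J_j)R_j$. It
preserves each $|z_j|$, and since each $R_j$ is divergence free,
\[
YH=\frac1{2h}\sum_j(J_j^2-J_{j-1}^2)=0,\qquad
\operatorname{div}Y=\frac12\sum_j(R_j+R_{j+1})J_j=0 .
\]
So \eqref{ode} conserves $M_N$, $E_N$ and volume. Conservation of $M_N$ makes
the flow global. The flow is continuous and preserves each of the measures in
Proposition \ref{rho}(3), so it preserves their limit.
\end{proof}

The next lemma shows that the cubic term is an exact difference, just as it is
an exact derivative in \eqref{dnls}.

\begin{lemma}\label{flux}
Let $F(v,w)=\frac14(v^2+w^2)(\bar v+\bar w)$. Equation \eqref{ode} is
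\[
\dot z_j=i\,\frac{z_{j+1}-2z_j+z_{j-1}}{h^2}
+\frac{F(z_j,z_{j+1})-F(z_{j-1},z_j)}h+r_j,
\]
where $r_j=\frac i2\big(Q(z_{j-1},z_j)+Q(z_j,z_{j+1})-3|z_j|^4\big)z_j$.
\end{lemma}

\begin{proof}
The linear and quintic terms can be read off from \eqref{ode}. For the cubic
terms, note that
\[
i\partial_{\bar v}G=\tfrac i2v\im\zeta+\tfrac14Sw+\tfrac14\bar vw^2,\qquad
iv\im\zeta=\tfrac12(|v|^2w-v^2\bar w).
\]
So the cell with end values $(v,w)$ contributes to $\dot v$ the cubic term
\[
\frac1h\big(i\partial_{\bar v}G-iv\im\zeta\big)
=\frac1{4h}\big(v^2\bar w+\bar vw^2+|w|^2w\big)
=\frac1h\Big(F(v,w)-\frac14|v|^2v\Big).
\]
Exchanging $v$ and $w$ changes the signs of $G$ and $\im\zeta$ and leaves $F$
unchanged. The same cell thus contributes
$-h^{-1}(F(v,w)-\frac14|w|^2w)$ to $\dot w$. Add the contributions of the two
cells that meet at $x_j$.
\end{proof}

Let $u^N(t)\in V_N$ solve \eqref{ode} with initial law $\rho_{m,N}$. For
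$\psi\in C^2(\T)$ put $\psi_j=\int_{-1}^1(1-|y|)\psi(x_j+hy)\,dy$, so that
$\int_\T z\psi=\frac1N\sum_jz_j\psi_j$ for $z\in V_N$. Lemma \ref{flux} and
summation by parts give
\begin{equation}\label{weakN}
\int_\T\big(u^N(t)-u^N(s)\big)\psi=\int_s^tL_N(u^N(\tau),\psi)\,d\tau,
\end{equation}
where
\[
L_N(z,\psi)=\frac1N\sum_j\Big(iz_j\frac{\psi_{j+1}-2\psi_j+\psi_{j-1}}{h^2}
-F(z_j,z_{j+1})\frac{\psi_{j+1}-\psi_j}h+r_j\psi_j\Big).
\]
The polynomials $F$ and $Q$ do not depend on $h$, so
\begin{equation}\label{Lbound}
|L_N(z,\psi)|\le C(1+\|z\|_\infty^5)\|\psi\|_{C^2}.
\end{equation}
Moreover $F(v,v)=|v|^2v$ and $Q(v,v)=\frac32|v|^4$. If $z^N\in V_N$ tends
uniformly to $z$, then $\max_j|z^N_{j+1}-z^N_j|\to0$, so $\max_j|r_j|\to0$.
Convergence of Riemann sums then gives
\begin{equation}\label{Llimit}
L_N(z^N,\psi)\longrightarrow\int_\T\big(iz\psi_{xx}-|z|^2z\,\psi_x\big).
\end{equation}

\subsection{Passage to the limit}
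We use two standard results. Kolmogorov's criterion \cite[Chapter I]{RY} states
that if a continuous Banach space valued process on $[-T,T]$ satisfies
$\EE\|X(t)-X(s)\|^p\le K|t-s|^{\omega p}$, and $0<\gamma<\omega-1/p$, then its
$\gamma$-H\"older seminorm has $p$th moment at most $C(T,p,\omega,\gamma)K$. The
theorems of Prokhorov and Skorokhod \cite{Ka} state that a tight sequence of
laws on a Polish space has a subsequence that can be realized by almost surely
convergent random variables.

\begin{lemma}\label{tight}
For each $\alpha\in(0,\frac12)$ there is $\gamma>0$ such that, for all $T>0$,
\[
\sup_N\EE\|u^N\|_{C^\gamma([-T,T];C^\alpha)}<\infty .
\]
\end{lemma}

\begin{proof}
Fix $\beta\in(\alpha,\frac12)$, and let $0<t-s\le1$ and $d=u^N(t)-u^N(s)$. Let
$\chi_\epsilon$ be a smooth mollifier at scale $\epsilon\le1$. Test
\eqref{weakN} against translates of $\chi_\epsilon$ and $\chi_\epsilon'$, whose
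$C^2$ norms are $O(\epsilon^{-4})$. By \eqref{Lbound},
\begin{align*}
\|d\|_{C^\alpha}
&\le\|d-\chi_\epsilon*d\|_{C^\alpha}+C\|\chi_\epsilon*d\|_{C^1}\\
&\le C\epsilon^{\beta-\alpha}\|d\|_{C^\beta}
+C\epsilon^{-4}\int_s^t\big(1+\|u^N(\tau)\|_\infty^5\big)\,d\tau .
\end{align*}
Take $\epsilon=(t-s)^{1/5}$. By Lemma \ref{inv}, $u^N(\tau)$ has law
$\rho_{m,N}$ at every time. Proposition \ref{rho}(2) and Minkowski's inequality
then give
\[
\EE\|u^N(t)-u^N(s)\|_{C^\alpha}^p\le C_p|t-s|^{p(\beta-\alpha)/5}
\]
for every $p\ge1$. For $|t-s|>1$ this follows directly from Proposition
\ref{rho}(2), which also bounds $\EE\|u^N(0)\|_{C^\alpha}$. Now apply
Kolmogorov's criterion with $p$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (1) was proved in Section 4. By Lemma \ref{tight} and the Arzel\`a--Ascoli
theorem, the laws of $u^N$ are tight on the Polish space $C(\R\times\T)$, with
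the topology of locally uniform convergence. Passing to a subsequence and
changing the probability space, we may assume that $u^N\to u$ in this space
almost surely.

By \eqref{Lbound}, \eqref{Llimit} and dominated convergence, \eqref{weakN}
passes to the limit. Thus $u$ almost surely satisfies \eqref{weak} for all $t$
and $\psi$. The identities $M_N(u^N(t))=m$ give $M(u(t))=m$ for all $t$.
H\"older norms are lower semicontinuous under uniform convergence, so Fatou's
lemma extends Lemma \ref{tight} to $u$. Since $C^\alpha\subset H^\sigma$ for
$\sigma<\alpha$, we get $u\in C(\R;H^{1/2-})$ almost surely. For each $t$, the
law of $u(t)$ is the weak limit of $\rho_{m,N}$, which is $\rho_m$ by
Proposition \ref{rho}(1). This proves (3).

Finally, let $\mathcal S\subset C(\R\times\T)$ be a Borel set of full measure
for the law of $u$, consisting of global solutions in $C(\R;H^{1/2-})$ with mass
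$m$ at all times. Let $\nu_{u_0}$ be a regular conditional law of $u$ given
$u(0)=u_0$, and set
\[
\Sigma=\big\{u_0:\ \nu_{u_0}\big(\{v\in\mathcal S:v(0)=u_0\}\big)=1\big\}.
\]
This is a Borel set with $\rho_m(\Sigma)=1$, and each of its points is the
initial value of a solution in $\mathcal S$. This proves (2).
\end{proof}

\end{document}
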